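# The b-semi-ampleness conjecture for slc-trivial fibrations: counterexamples and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino conjectured that the moduli part of every basic slc-trivial fibration is b-semi-ample. We show that this is false, already for a klt-trivial fibration from a threefold to a surface. We then determine exactly for which base dimensions, fibre dimensions and indices the conjecture is true. We also prove it in all dimensions when some stratum of the generic fibre has effective boundary. As applications, we answer a question of Bakker, Filipazzi, Mauri and Tsimerman, and we show that abundance and finite generation fail for smooth quasi-log canonical surfaces.

## 1. Introduction

We work over $\mathbb C$. A *basic slc-trivial fibration* [F1] is a projective surjection $f\colon (X,B)\to Y$ from a simple normal crossing (snc) pair to a normal irreducible variety, such that:

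1. every stratum of $X$ dominates $Y$, and $f_*\mathcal O_X=\mathcal O_Y$;
2. $B$ is a $\mathbb Q$-divisor whose horizontal coefficients are at most $1$;
3. $K_X+B\sim_{\mathbb Q}f^*D$ for a $\mathbb Q$-Cartier $\mathbb Q$-divisor $D$;
4. $\operatorname{rank}f_*\mathcal O_X(\lceil -B^{<1}\rceil)=1$.

The variety $X$ may be reducible, and $B$ may have negative coefficients. If $X$ is irreducible and the horizontal coefficients are less than $1$, then $f$ is a *klt-trivial fibration*, the notion introduced by Ambro in [A1].

For a prime divisor $P\subset Y$, let $\beta_P$ be the log canonical threshold of $f^*P$ over the generic point of $P$, computed on the normalization of $(X,B)$. Put
$$B_Y=\sum_P(1-\beta_P)P,\qquad M_Y=D-K_Y-B_Y.$$
Doing this on all birational models of $Y$ gives the *moduli b-divisor* $\mathbf M$. The *index* of $f$ is the least $b\ge1$ with $b(K_F+B_F)\sim0$ on the generic fibre $F$.

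**Conjecture** ([F1, Conjecture 1.4], [FFL, Conjecture 1.2]). *The moduli b-divisor of a basic slc-trivial fibration is b-semi-ample.*

### Previous results

For complete $Y$, the following was known.

- $\mathbf M$ is $\mathbb Q$-b-Cartier and b-nef. This is due, in increasing generality, to Kawamata [Ka], Ambro [A1], Fujino–Gongyo [FG] and Fujino [F1].
- If $\mathbf M$ is b-numerically trivial, then it is torsion. Hence the conjecture holds when $\dim Y=1$. This is due to Ambro [A1, A2], Floris [Fl] and, in general, Fujino–Fujisawa–Liu [FFL].
- Suppose that $X$ is **irreducible** and $B$ is **effective** over the generic point. Then $\mathbf M$ is b-semi-ample, as conjectured in [PS]. This is a theorem of Bakker–Filipazzi–Mauri–Tsimerman [BFMT, Theorem 1.5]. Hu–Liu–Shen [HLS] gave a second proof under the same hypotheses.

The rank condition (4) is the usual substitute for effectivity, and it is the condition supplied by the theory of quasi-log schemes. To our knowledge, it was open whether it suffices for semi-ampleness when $\dim Y\ge2$.

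### New results

**Theorem A.** *Fix $n\ge2$, $d\ge1$ and $b\ge1$. The conjecture holds for all basic slc-trivial fibrations with base dimension $n$, fibre dimension $d$ and index $b$ if and only if*
$$d=1\text{ and }b\in\{1,2,3,4,6\},\qquad\text{or}\qquad d=2\text{ and }b\in\{1,2\}.$$
*In every other case there is a klt-trivial fibration between smooth projective varieties, with these invariants, such that $\mathbf M=\overline{M_Y}$ and $M_Y$ is not numerically equivalent to any effective $\mathbb R$-divisor.*

In particular, the theorem of [FFL] on curves is optimal, and the conjecture first fails when $\dim X=3$.

The simplest counterexample is as follows. Let $C$ be a curve of genus two and $\eta$ a line bundle of order five. The system $|K_C+\eta|$ has a single member $Z$. Thus $K_C-Z\sim_{\mathbb Q}0$, and $(C,-Z)$ satisfies the rank condition. A suitable two-parameter family of these pairs has $\kappa(M_Y)=-\infty$.

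The positive half of Theorem A is a special case of the next result. A *stratum* of $(F,B_F)$ is an irreducible component or a log canonical centre. Each stratum $S$ carries a divisor $B_S$, defined by adjunction.

**Theorem B.** *Let $f$ be a basic slc-trivial fibration of index $b$. Then $\mathbf M$ is b-semi-ample if the geometric generic fibre has a stratum $S$ satisfying one of the following conditions.*

1. *$(S,B_S)$ is crepant birational to a projective log canonical pair with effective boundary.*
2. *$\dim S\le1$ and $b\in\{1,2,3,4,6\}$.*
3. *$\dim S\le2$ and $b\in\{1,2\}$.*

*In particular, the conjecture holds, also for reducible $X$, whenever $B$ is effective over the generic point of $Y$.*

Basic slc-trivial fibrations were introduced in order to compare quasi-log canonical (qlc) pairs with log canonical pairs. The two classes already behave differently on smooth surfaces.

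**Theorem C.** *There is a smooth projective surface $Y$ carrying each of the following.*

1. *A klt-trivial fibration with $\mathbf M=\overline{M_Y}$, where $M_Y$ is nef and big but not semi-ample.*
2. *A qlc structure $[Y,\omega]$, where $\omega$ is a nef and big Cartier divisor that is not semi-ample. The ring $\bigoplus_{m\ge0}H^0(Y,m\omega)$ is not finitely generated.*
3. *A qlc structure $[Y,\omega]$ without qlc centres, such that $\omega\not\equiv K_Y+\Delta$ for every effective $\mathbb R$-divisor $\Delta$.*

By part (3), the ample perturbation in the subadjunction theorem [F1, Corollary 1.10] cannot be removed. In Remark 4.2 we also answer the question in [BFMT, Remark 4.8].

**Sources of ideas.** Abstract variations of Hodge structure on quotients of $\mathbb H^2$ with non-semi-ample Hodge line appear in [BFMT, Examples 4.6 and 4.7]. We show that this phenomenon occurs in the canonical bundle formula. Cyclic covers of genus two curves, their dihedral symmetry and the resulting real multiplication are well studied; see [El, AP, Ag]. The reduction to a stratum follows the strategy of [FG], with a torsion-freeness argument in place of the minimal model program. Theorem B uses [BFMT]; the counterexamples do not.

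## 2. The moduli part of a pluricanonical form

### 2.1. A birational formula

Let $K=\mathbb C(Y)$. Fix a rational top form $\nu$ on $Y$, and take $K_Y=\operatorname{div}\nu$.

Let $F$ be smooth, projective and equidimensional over $K$, possibly disconnected. Let $\theta$ be a rational section of $\omega_{F/K}^{\otimes m}$ that is nonzero on each component. Call $\theta$ *lc* (respectively *klt*) if $(F,-\frac1m\operatorname{div}\theta)$ is sub-lc (respectively sub-klt).

Suppose that $\theta$ is lc. For a prime divisor $P$ over $Y$ with uniformizer $t$, put
$$\mu_P(\theta)=\inf_Q\frac{1+\frac1m\operatorname{ord}_Q(\theta\wedge\nu^m)}{\operatorname{ord}_Qt}-(1+\operatorname{ord}_P\nu).\tag{2.1}$$
Here $Q$ runs over the divisorial valuations of the function fields of the components of $F$ that restrict to a positive multiple of $\operatorname{ord}_P$. The number $\mu_P(\theta)$ does not depend on $\nu$. Write $\mathbf M(\theta)=\sum_P\mu_P(\theta)P$.

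Let $f\colon X\to Y$ be a projective morphism with $X$ normal and generic fibre birational to $F$. For a $\mathbb Q$-Cartier $\mathbb Q$-divisor $D$ on $Y$, put
$$B=f^*D-\tfrac1m\operatorname{div}(\theta\wedge\nu^m).\tag{2.2}$$
Then $K_X+B\sim_{\mathbb Q}f^*D$. The log discrepancy of $Q$ with respect to $B+sf^*P$ is
$$1+\tfrac1m\operatorname{ord}_Q(\theta\wedge\nu^m)-(\operatorname{mult}_PD+s)\operatorname{ord}_Qt.$$
So $\beta_P+\operatorname{mult}_PD$ is the infimum in (2.1). Therefore **the moduli b-divisor of (2.2) is $\mathbf M(\theta)$.**

Conversely, let $f$ be a basic slc-trivial fibration of index $b$ with generic fibre $F$. The line bundle $\omega_F^{\otimes b}(bB_F)$ has a generator $\theta$, unique up to $K^*$. After changing $D$ in its $\mathbb Q$-linear equivalence class, (2.2) holds with $m=b$. Then $\mathbf M=\mathbf M(\theta)$, computed on the normalization of $F$.

Finally, let $K'/K$ be finite, and let $P'$ lie over $P$ with ramification index $e$. Then
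$$\mu_{P'}(\theta_{K'})=e\,\mu_P(\theta).\tag{2.3}$$
Indeed, under a finite extension of function fields, the quantity $1+\frac1m\operatorname{ord}$ of an $m$-canonical form is multiplied by the ramification index. Moreover, every $Q$ over $P$ is the restriction of some $Q'$ over $P'$.

### 2.2. Hodge lines

Let $Y$ be smooth and projective, and let $U\subset Y$ have snc complement. Let $\mathbb V$ be a polarized integral variation of Hodge structure on $U$ with unipotent local monodromy.

Suppose that $V$ is a direct summand of the complex variation $\mathbb V_{\mathbb C}$, and that the deepest piece of its Hodge filtration has rank one. This piece extends to a line subbundle $L$ of the canonical extension $\overline V$. We call $L$ a *Hodge line*. Tensor products of Hodge lines are Hodge lines, and we write them additively.

We use the following known facts.

- **(H1)** Hodge lines commute with pull-back by morphisms $(Y',U')\to(Y,U)$. Near a general point of a boundary divisor $t=0$, the Hodge norm of a generator of $L$ is bounded above and below by powers of $-\log|t|$. For a smooth projective family, algebraic sections of the Hodge bundle are rational sections of its extension [Sch, CKS].
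- **(H2)** Hodge lines are nef. The Chern form of the Hodge metric on $L$ is semipositive, and its kernel is the kernel of the Higgs field of $L$. Intersection numbers of Hodge lines are the integrals over $U$ of the products of their Chern forms ([CKS, §5], [Ko, §5]).
- **(H3)** Every rank one local subsystem of $\mathbb V_{\mathbb C}$ has finite monodromy [De, 4.2.8].
- **(H4)** The Griffiths bundle $\bigotimes_p\det\operatorname{Fil}^p\overline{\mathbb V}$ is semi-ample [BFMT, Corollary 1.3].

**Lemma 2.1.** *Let $\theta$ be a klt $m$-canonical form, and let $\sigma$ be a nonzero rational section of a Hodge line on $Y$. Suppose that there is a constant $c>0$ with*
$$\int_{F_y}|\theta|^{2/m}=c\,\|\sigma(y)\|^2$$
*for all $y$ in a dense Zariski open set. Then $\mathbf M(\theta)=\overline{\operatorname{div}\sigma}$.*

*Proof.* Let $P$ be a prime divisor over $Y$. By (H1) we may assume that $P\subset Y$. Take a small polydisc $\mathbb D$ around a general point of $P$. We may assume that $P=(t=0)$ on $\mathbb D$ and that $\nu$ generates $\omega_Y$ there. By Fubini's theorem, the integrals
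$$\int_{f^{-1}\mathbb D}|t|^{-2-2s}|\theta\wedge\nu^m|^{2/m}\qquad\text{and}\qquad\int_{\mathbb D}|t|^{-2-2s}\|\sigma\|^2|\nu|^2$$
agree up to a constant.

Compute the first on a log resolution. Since $\theta$ is klt, it is finite exactly when $s<\mu_P(\theta)$. By (H1), the second is finite for $s<\operatorname{ord}_P\sigma$ and infinite for $s>\operatorname{ord}_P\sigma$. Hence $\mu_P(\theta)=\operatorname{ord}_P\sigma$. ∎

### 2.3. Admissible forms

Call an $m$-canonical form $\theta$ *admissible* if $F$ is geometrically connected, $\theta$ is klt, and $g^m\theta$ is klt only for $g\in K^*$.

Suppose that $B_F=-\frac1m\operatorname{div}\theta$ has snc support. Then $g^m\theta$ is klt exactly when $g\in H^0(F,\lceil-B_F\rceil)$. So, for admissible $\theta$, formula (2.2) on a log resolution defines a klt-trivial fibration with moduli part $\mathbf M(\theta)$.

**Lemma 2.2.** *Let a finite group $G$ act fibrewise on a smooth projective family $\mathcal Z\to U$ with connected fibres. Let $\chi$ be a character of $G$ of order $b$. Suppose that the $\chi$-eigenspace of $H^0(\mathcal Z_K,\omega)$ is a line $K\sigma$.*

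*Then $\sigma^b$ descends to an admissible form $\theta$ on a resolution $F$ of $\mathcal Z_K/G$. The associated fibration has index $b$, and $\int_{F_y}|\theta|^{2/b}$ is a constant multiple of $\|\sigma(y)\|^2$.*

*Proof.* The form $\sigma^b$ is invariant, so it descends. Being klt is preserved and reflected by generically finite pull-back. Hence, for $g\in K(F)^*$, the form $g^b\theta$ is klt if and only if $g\sigma$ is regular on $\mathcal Z_K$. As $g\sigma$ is a $\chi$-eigenform, this happens exactly when $g\in K^*$.

Next, $k(K_F+B_F)\sim0$ if and only if $\sigma^k$ descends to $F$, that is, if and only if $\chi^k=1$. The last assertion is the change of variables formula. ∎

## 3. Cyclic covers of genus two curves

Fix a positive integer $N\notin\{1,2,3,4,6\}$, and put $\zeta=e^{2\pi\sqrt{-1}/N}$. Choose $j$ prime to $N$ with $j\not\equiv\pm1\pmod N$.

Let $C$ be a curve of genus two, with hyperelliptic involution $\iota$. Let $\widetilde C\to C$ be a connected cyclic étale cover of degree $N$, with deck generator $r$. The eigensheaves of the cover are the powers of a line bundle $\eta$ of order $N$.

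Since $\iota^*\eta=-\eta$, the involution $\iota$ lifts to $\widetilde C$. A lift $s$ with a fixed point satisfies $s^2=1$ and $srs=r^{-1}$.

Let $V_i\subset H^1(\widetilde C,\mathbb C)$ be the $\zeta^i$-eigenspace of $r^*$. For $i\not\equiv0$, Riemann–Roch shows that
$$V_i^{1,0}=H^0(K_C+i\eta)\qquad\text{and}\qquad V_i^{0,1}=H^1(i\eta)$$
are both one-dimensional. Let $\sigma_i$ span $V_i^{1,0}$, and let $Z_i$ be its divisor on $C$. Then $Z_{-i}=\iota Z_i$.

When $C$ deforms, the Higgs field of $V_i$ is the cup product map
$$H^1(T_C)\to\operatorname{Hom}(V_i^{1,0},V_i^{0,1}).$$
By Serre duality, this map is given by the covector $q_i=\sigma_i\sigma_{-i}\in H^0(2K_C)$.

**Lemma 3.1.** *Suppose that $C$ cannot be defined over a field of transcendence degree at most $2$ over $\mathbb Q$. Then $q_1$ and $q_j$ are linearly independent.*

*Proof.* Otherwise $Z_1+\iota Z_1=Z_j+\iota Z_j$. Write $Z_1=p+p'$. Since $Z_j\ne Z_{\pm1}$, we have $Z_j=p+\iota p'$, after possibly exchanging $p$ and $p'$. Thus
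$$(1+j)\eta\sim Z_1+Z_j-2K_C\sim p-\iota p.$$
This class is nonzero and torsion. So there is a nonconstant function $g$ with divisor $N(p-\iota p)$. Scale it so that $g\cdot\iota^*g=1$.

The form $dg/g$ is $\iota$-anti-invariant. It is therefore a holomorphic $1$-form multiplied by a function on $C/\iota=\mathbb P^1$, and its divisor is pulled back from $\mathbb P^1$. Its polar divisor is $p+\iota p$. Hence its zero divisor has the form $a_1+\iota a_1+a_2+\iota a_2$.

It follows that $g\colon C\to\mathbb P^1$ is branched only over $0,\infty,g(a_1)^{\pm1},g(a_2)^{\pm1}$. By Riemann's existence theorem, $C$ is defined over the algebraic closure of $\mathbb Q(g(a_1),g(a_2))$. This is a contradiction. ∎

Since $\dim\mathcal M_2=3$, the lemma applies to a very general curve. Spread $(\widetilde C,r,s)$ out over a variety étale over $\mathcal M_2$. Through a very general point, choose a smooth irreducible locally closed surface $U$ on whose tangent plane $q_1$ and $q_j$ remain independent.

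Replace $U$ by any connected finite étale cover on which the monodromy of $H^1(\widetilde C,\mathbb Z/3)$ is trivial. The local monodromies are then unipotent. Let $Y\supset U$ be any smooth projective compactification with snc boundary, and let $L_i$ be the Hodge line of $V_i$.

**Proposition 3.2.** *Neither $L_1$ nor $L_j$ is numerically equivalent to an effective $\mathbb R$-divisor.*

*Proof.* By (H2), the Chern form of $L_i$ is a positive multiple of $\sqrt{-1}\,q_i\wedge\overline{q_i}$. Therefore
$$L_1^2=L_j^2=0,\qquad L_1\cdot L_j>0.\tag{3.1}$$
Let $\{i,k\}=\{1,j\}$. We claim that, for every irreducible curve $\Gamma\subset Y$,
$$L_i\cdot\Gamma=0\quad\Longrightarrow\quad L_k\cdot\Gamma=0.\tag{3.2}$$

The sum $\mathbb V=\bigoplus_{(a,N)=1}V_a$ is defined over $\mathbb Q$ and inherits a lattice. Its summands are Galois conjugate local systems. In particular, their monodromy representations all have the same kernel.

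*Case 1: $\Gamma$ meets $U$, or $\Gamma$ is a boundary component around which $\mathbb V$ has trivial monodromy.*

In the second situation, $\mathbb V$ extends as a variation of Hodge structure across the general points of $\Gamma$. So in both situations it restricts to a polarized integral variation on a smooth dense open subset $\Gamma^\circ\subset\Gamma$. The pull-back of $\overline{\mathbb V}$ to the normalization of $\Gamma$ has nilpotent residues. It is therefore the canonical extension of this restriction.

Suppose that $L_i\cdot\Gamma=0$. By (H2), the Higgs field of $V_i$ vanishes on $\Gamma^\circ$. So $V_i^{1,0}$ and its orthogonal complement $V_i^{0,1}$ are local subsystems there. Both have rank one. By (H3), $V_i|_{\Gamma^\circ}$ has finite monodromy, and hence so does its conjugate $V_k|_{\Gamma^\circ}$.

On a finite étale cover of $\Gamma^\circ$, the period map of $V_k$ is then a holomorphic map from an algebraic curve to a disc. Such a map is constant, so $L_k\cdot\Gamma=0$.

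*Case 2: $\Gamma$ is a boundary component whose monodromy logarithm $\mathfrak n$ is nonzero on $\mathbb V$.*

Then $\mathfrak n$ is a nonzero nilpotent operator on each rank two summand $V_a$. So $\ker\mathfrak n=\operatorname{im}\mathfrak n$. In the limit mixed Hodge structure this subspace is $W_0$. It has type $(0,0)$, and so it meets $\operatorname{Fil}^1$ trivially.

Consequently, the residue of the connection induces a nonzero map
$$L_k|_\Gamma\to(\overline V_k/L_k)|_\Gamma.$$
Since $\det\overline V_k$ is flat, the target has degree $-L_k\cdot\Gamma$. Thus $L_k\cdot\Gamma\le0$, and nefness gives equality. This proves (3.2).

Now suppose that $L_i\equiv\sum a_l\Gamma_l$ with all $a_l>0$. Since $L_i$ is nef and $L_i^2=0$, we have $L_i\cdot\Gamma_l=0$ for every $l$. By (3.2), $L_k\cdot L_i=0$. This contradicts (3.1). ∎

## 4. The counterexamples in Theorem A

We construct admissible forms with $\mathbf M(\theta)\sim\overline{L_1}$ or $\mathbf M(\theta)\sim\overline{L_j}$. Such a b-divisor is not b-semi-ample. Otherwise a multiple of its trace on some model would be effective, and pushing forward to $Y$ would contradict Proposition 3.2.

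### Fibre dimension one

Let $b\notin\{1,2,3,4,6\}$ and take $N=b$. Apply Lemma 2.2 to the family $\widetilde C$, the group $\langle r\rangle$ and the character $r\mapsto\zeta$. We obtain a klt-trivial fibration of index $b$ with general fibre $(C,-Z_1)$. By Lemma 2.1, its moduli part is $\overline{L_1}$.

### The remaining indices

Now take $N=5$ and $j=2$. Let $\mathfrak D=\langle r,s\rangle$ be the dihedral group of order ten, and let $\operatorname{sgn}$ be its nontrivial one-dimensional character.

For $a\in\{3,4\}$, let $T_a$ be the smooth projective model of
$$w^a=z^5-2+z^{-5}=(z^5-1)^2/z^5.$$
It is connected, because $5$ is prime to $a$. The group $\mathfrak D$ acts by $r(z,w)=(\zeta z,w)$ and $s(z,w)=(1/z,w)$. This action commutes with the action of $\mu_a$ on $w$. Let $\psi$ be the tautological character of $\mu_a$.

**Lemma 4.1.** *The $\psi$-eigenspace of $H^0(T_a,\omega)$ has basis $\tau_2,\tau_3$, where*
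$$\tau_i=\frac{z^iw}{z^5-1}\,\frac{dz}{z}.$$
*Moreover, $r^*\tau_i=\zeta^i\tau_i$ and $s^*\tau_3=\tau_2$.*

*Proof.* A rational $\psi$-eigenform is $R(z)\,w\,dz/z$ with $R\in\mathbb C(z)$. It is holomorphic exactly when it is square integrable.

The function $|w|$ vanishes to order $2/a\in(0,1)$ at the fifth roots of unity. It has poles of order $5/a$ at $0$ and $\infty$. So square integrability means that $(z^5-1)R$ is a Laurent polynomial whose exponents $i$ satisfy
$$5/a<i<5-5/a.$$
For both values of $a$, this gives $i\in\{2,3\}$. The formulas for the action follow by substitution. ∎

Let $\mathfrak D$ act diagonally on $\widetilde C\times T_a$, and let $\mu_a$ act on the second factor. By the Künneth formula and Lemma 4.1, the $r$-invariant holomorphic $2$-forms in the $\psi$-eigenspace have basis
$$\xi=\sigma_2\wedge\tau_3,\qquad s^*\xi=s^*\sigma_2\wedge\tau_2.$$
So the eigenspaces for the characters $\psi$ and $\operatorname{sgn}\cdot\psi$ of $\mathfrak D\times\mu_a$ are lines. They are spanned by $\xi+s^*\xi$ and $\xi-s^*\xi$ respectively.

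The forms $\tau_2$ and $\tau_3$ are orthogonal, and $T_a$ does not vary with the point of $U$. Hence
$$\|\xi\pm s^*\xi\|^2=2\|\xi\|^2=\text{const}\cdot\|\sigma_2\|^2.\tag{4.1}$$

Let $E$ be the elliptic curve with an automorphism of order three. Let $\mu_3$ act on $E$ so that its holomorphic form $\epsilon$ has character $\psi^{-1}$, and let $\mathfrak D$ act trivially on $E$. In each row of the following table, the $\chi$-eigenspace of holomorphic top forms is the line spanned by $\sigma$.

| $d$ | $b$ | fibre of $\mathcal Z$ | $G$ | $\chi$ | $\sigma$ |
|---|---|---|---|---|---|
| 2 | 3, 4 | $\widetilde C\times T_b$ | $\mathfrak D\times\mu_b$ | $\psi$ | $\xi+s^*\xi$ |
| 2 | 6 | $\widetilde C\times T_3$ | $\mathfrak D\times\mu_3$ | $\operatorname{sgn}\cdot\psi$ | $\xi-s^*\xi$ |
| 3 | 1 | $\widetilde C\times T_3\times E$ | $\mathfrak D\times\mu_3$ | $1$ | $(\xi+s^*\xi)\wedge\epsilon$ |
| 3 | 2 | $\widetilde C\times T_3\times E$ | $\mathfrak D\times\mu_3$ | $\operatorname{sgn}$ | $(\xi-s^*\xi)\wedge\epsilon$ |

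Lemma 2.2 gives klt-trivial fibrations with the stated $d$ and $b$. By (4.1) and Lemma 2.1, each has moduli part $\overline{L_2}$.

To increase $d$, multiply $\mathcal Z$ by a fixed abelian variety with trivial group action. This changes neither $b$ nor $\mathbf M$. To increase $n$, pull back to $Y\times\mathbb P^{n-2}$. An effective divisor numerically equivalent to the new moduli divisor would restrict to one on a general $Y\times\{\mathrm{pt}\}$, which is impossible.

This proves all the negative assertions of Theorem A. ∎

**Remark 4.2.** The row $b=1$ gives a family of smooth projective threefolds with $p_g=1$ whose extended Hodge line is not semi-ample. This persists after any generically finite base change, so we may assume that all local monodromies on $H^3$ are unipotent.

Theorem 1.6 of [BFMT] states that such a Hodge line is semi-ample if it is integrable and has torsion combinatorial monodromy. Remark 4.8 of that paper asks whether these two conditions are automatic for geometric variations. The answer is therefore no.

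**Remark 4.3.** The theorem of [FFL] on curves has no uniform version of the kind considered in [Fl, Conjecture 1.1].

Take $N=5$ and fix $m_0$. Let $H\subset Y$ be a general, sufficiently ample curve. For $1\le m\le m_0$ we have $H^0(Y,mL_1)=0$ and $H^1(Y,mL_1-H)=0$. Hence $H^0(H,mL_1|_H)=0$. But $L_1|_H$ is the moduli divisor of the family $(C,-Z_1)$ over $H$, whose fibres have genus two and index five.

This does not bear on the effective conjecture of [PS], which assumes an effective generic boundary.

## 5. Proof of Theorem C

### Moduli parts on a Hilbert modular surface

Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt5)$. Let $\Gamma(3)\subset\mathrm{SL}_2(\mathcal O)$ be the principal congruence subgroup of level $3$. In this section, $Y$ denotes a smooth projective toroidal compactification of $\Gamma(3)\backslash\mathbb H^2$, with snc boundary $\Sigma\neq0$.

Let $\Lambda_1,\Lambda_2$ be the Hodge lines of the two tautological rank two variations. We use the following classical facts [vdG].

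- $\Lambda_1+\Lambda_2$ is big, and $K_Y+\Sigma\sim2\Lambda_1+2\Lambda_2$.
- Sections of $k_1\Lambda_1+k_2\Lambda_2$ are Hilbert modular forms of weight $(k_1,k_2)$. A section vanishes on $\Sigma$ if its constant terms at the cusps are zero.

A constant term $a_0$ satisfies $a_0=u^{k_1-k_2}a_0$ for all $u$ in a finite index subgroup of the totally positive units. So $a_0=0$ when $k_1\ne k_2$. Applying this to all multiples gives:
$$k_1\Lambda_1+k_2\Lambda_2\ \text{ is nef and big but not semi-ample whenever }k_1>k_2>0.\tag{5.1}$$

**Lemma 5.1.** *There is an integer $e\ge1$ such that, for all integers $k_1,k_2\ge0$, some admissible form over $\mathbb C(Y)$ has moduli part $\overline{e(k_1\Lambda_1+k_2\Lambda_2)}$. Moreover, $\Lambda_1$ is not numerically equivalent to an effective $\mathbb R$-divisor.*

*Proof.* Use the family over $U$ from Section 3, with $N=5$ and $j=2$. Consider the local system $H^1(\widetilde C,\mathbb Q)^s$. The map $1+s^*$ identifies $V_1\oplus V_2$ with its complexification.

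The self-adjoint operator $r^*+(r^*)^{-1}$ makes it a rank two symplectic local system over $\mathbb Q(\sqrt5)$. The two real embeddings of this field give $V_1$ and $V_2$. Choose a basis for which both periods lie in $\mathbb H$.

The monodromy preserves a lattice. So, after a finite étale cover of $U$, it lies in $\Gamma(3)$. We obtain a period map
$$\pi\colon U\to\Gamma(3)\backslash\mathbb H^2.$$
It is algebraic by Borel's theorem [Bo], and dominant because $q_1$ and $q_2$ are independent. It identifies $L_i$ with $\pi^*\Lambda_i$, preserving Hodge metrics up to constants. Proposition 3.2, applied to a compactification on which $\pi$ extends, gives the last assertion.

Over a dense open subset of $Y$, the map $\pi$ is finite étale of some degree $e$. Weil restriction along $\pi$ gives a smooth projective family with fibres
$$F_y=\prod_{u\in\pi^{-1}(y)}C_u.$$
For $i=1,2$, these fibres carry the pluricanonical form
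$$\theta_i=\Big(\bigwedge_{u\in\pi^{-1}(y)}\sigma_i(u)\Big)^{\otimes10}.$$
It descends from $\prod\widetilde C_u$ because $5$ divides $10$. It is independent of the order of the factors because $10$ is even.

The associated boundary is $-\sum_u\mathrm{pr}_u^*Z_i(u)$. Since $h^0(C_u,Z_i(u))=1$, the Künneth formula shows that $\theta_i$ is admissible. Its fibre integral is a constant multiple of
$$\prod_u\|\sigma_i(u)\|^2=\|\operatorname{Nm}_\pi(\sigma_i)(y)\|^2,$$
where $\operatorname{Nm}_\pi(\sigma_i)$ is a rational section of $e\Lambda_i$.

Now take the fibre product of $k_1$ copies of $(F,\theta_1)$ and $k_2$ copies of $(F,\theta_2)$. The product form is admissible by the Künneth formula, and Lemma 2.1 computes its moduli part. ∎

### Quasi-log structures

The following data define a qlc structure $[Y,\omega]$; see [F2, Chapter 6]. One needs a projective morphism $f\colon X\to Y$ with $X$ smooth, and an snc $\mathbb Q$-divisor $B$ with coefficients at most $1$, such that
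$$K_X+B\sim_{\mathbb Q}f^*\omega,\qquad f_*\mathcal O_X(\lceil-B^{<1}\rceil)=\mathcal O_Y.$$
There are no qlc centres if $B^{=1}=0$.

**Lemma 5.2.** *Let $\theta$ be admissible with $\mathbf M(\theta)=\overline{M_Y}$, and let $\Delta$ be a reduced snc divisor on $Y$. Then $[Y,K_Y+\Delta+M_Y]$ is qlc. It has no qlc centres if $\Delta=0$.*

*Proof.* Use (2.2) with $D=K_Y+\Delta+M_Y$, on a log resolution $X$. The horizontal coefficients of $B$ are less than $1$.

A vertical prime divisor $Q$ lies over some prime divisor $P$ over $Y$. By (2.1),
$$1-\operatorname{mult}_QB\ \ge\ \operatorname{ord}_Q(t)\cdot a(P;Y,\Delta),$$
where $a$ denotes the log discrepancy. The right side is nonnegative, and it is positive if $\Delta=0$.

By admissibility, $\mathcal O_Y\subset f_*\mathcal O_X(\lceil-B^{<1}\rceil)\subset\mathbb C(Y)$. Suppose that a local section has a pole along a prime divisor $P\subset Y$. Then every component $Q$ of $f^*P$ dominating $P$ satisfies
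$$\operatorname{mult}_QB<1-\operatorname{mult}_Qf^*P\le0.$$
In particular, all these components lie in $\operatorname{Supp}B$. So, over the generic point of $P$, the divisor $B+f^*P$ is snc with coefficients less than $1$. This gives $\beta_P>1$. But $\beta_P=1-\operatorname{mult}_P\Delta\le1$, a contradiction. ∎

*Proof of Theorem C.* For (1), apply Lemma 5.1 with $(k_1,k_2)=(2,1)$ and use (5.1).

For (2), take $M_Y=e\Lambda_1$ and $\Delta=\Sigma$ in Lemma 5.2. Then $\omega\sim(e+2)\Lambda_1+2\Lambda_2$, so (5.1) applies. A nef and big divisor with finitely generated section ring is semi-ample [La, Theorem 2.3.15]. Hence the section ring of $\omega$ is not finitely generated.

For (3), take $M_Y=e\Lambda_1$ and $\Delta=0$. Then $\omega-K_Y=e\Lambda_1$, and we use the last assertion of Lemma 5.1. ∎

## 6. Proof of Theorem B

By [F1, Lemma 4.12] and a birational base change, we may assume that $Y$ is smooth and projective.

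The b-divisor $\mathbf M$ is $\mathbb Q$-b-Cartier [F1, Theorem 1.2]. Semi-ampleness on a normal projective variety can be checked after a generically finite surjective pull-back. By (2.3), we may therefore replace $K$ by a finite extension, and $f$ by an induced fibration [F1, 4.3]. We do this so that all strata of the generic fibre $(F,B_F)$ are geometrically irreducible.

Let $\theta$ generate $\omega_F^{\otimes b}(bB_F)$, and normalize $D$ so that (2.2) holds. On a stratum $S$, the iterated residue of $\theta$ is a $b$-canonical form $\theta_S$. It is defined up to sign, and its divisor is $-bB_S$.

### 6.1. Every stratum computes the moduli part

**Proposition 6.1.** *For every stratum $S$ of $(F,B_F)$, we have $\mathbf M=\mathbf M(\theta_S)$.*

We use Fujino's torsion-freeness theorem [F2, §5.6], in the following form. Let $(X',\Delta')$ be an snc pair with coefficients in $[0,1]$. Let $h\colon X'\to Y$ be projective, and suppose that every stratum of $(X',\Delta')$ dominates $Y$. If $A'$ is a Cartier divisor with $A'\sim_{\mathbb Q,Y}K_{X'}+\Delta'$, then every $R^qh_*\mathcal O_{X'}(A')$ is torsion-free.

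*Proof.* **Reduction.** Fix a prime divisor $P$ over $Y$. Passing to an induced fibration, we may assume that $P\subset Y$. Shrink $Y$ to a smooth affine neighbourhood of the generic point of $P$.

After blow-ups that do not change the generic fibre, $\operatorname{Supp}B\cup\operatorname{Supp}f^*P$ is an snc divisor on $X$. This follows from [BVP, Theorem 1.4], as in [FFL, §5, Step 1]. Shrinking again, we may assume that every stratum of this snc pair dominates $Y$ or $P$.

Replace $B$ by $B+\beta_Pf^*P$ and $D$ by $D+\beta_PP$. Now $\beta_P=0$, and all coefficients of $B$ are at most $1$. Write
$$B^{=1}=H+W,$$
with $H$ horizontal and $W$ vertical. Then $W\ne0$. The divisors $H$, $W$ and $A=\lceil-B^{<1}\rceil$ are effective and Cartier.

Write $S$ also for its closure in $X$. By adjunction, $(S,B_S)$ is sub-lc. Its threshold at $P$ is zero if $S$ meets $W$. So it suffices to prove that $S\cap W\ne\emptyset$.

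For this we may assume that $S$ is a minimal stratum of $(X,H)$. If $S$ is a component of $X$, then $S=X$ by connectedness, and we are done. Assume that it is not, and suppose that $S\cap W=\emptyset$.

**Blowing up $S$.** Let $\pi\colon X'\to X$ be the blow-up of $S$, with exceptional Cartier divisor $E$. Let $H'$ be the strict transform of the components of $H$ other than $S$. We claim that
$$K_{X'}+H'+E=\pi^*(K_X+H),\qquad\pi_*\mathcal O_{X'}(-E)=\mathcal I_S.\tag{6.1}$$

Near a point of $S$, there are coordinates on a smooth ambient variety in which
$$X=(x_1\cdots x_p=0),\qquad H=(y_1\cdots y_l=0)|_X,\qquad S=(x_1=\dots=x_p=y_1=\dots=y_l=0).$$
The other components of $B$ are given by further coordinates. The variety $X'$ is the strict transform of $X$ in the ambient blow-up. This shows that all the divisors involved remain snc, and adjunction gives the first formula.

On the ambient blow-up we have $\mathcal O(-X'-E)=\pi^*\mathcal O(-X)\otimes\mathcal O((p-1)E)$. Since $p-1$ is less than the codimension $p+l$ of the centre, this sheaf has derived direct image $\mathcal O(-X)$. Pushing forward
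$$0\to\mathcal O(-X'-E)\to\mathcal O(-E)\to\mathcal O_{X'}(-E)\to0$$
gives the second formula.

**Lifting a section.** Put $A'=\pi^*(A-W)-E$. Since $B=H+W+\{B\}-A$, formula (6.1) gives
$$A'\sim_{\mathbb Q,Y}K_{X'}+H'+\pi^*\{B\}.$$
No stratum of $(X',H'+\pi^*\{B\})$ lies in $E$, so all these strata dominate $Y$. Hence $R^1(f\pi)_*\mathcal O_{X'}(A')$ is torsion-free.

As $S\cap W=\emptyset$, we have an exact sequence
$$0\to\mathcal O_{X'}(A')\to\mathcal O_{X'}(\pi^*A-E)\to\mathcal O_W(A)\to0.$$
The direct image of the last term is a torsion sheaf, so the connecting map vanishes.

Let $1_A$ be the canonical section of $\mathcal O_X(A)$. Its restriction to $W$ is nonzero. Since $Y$ is affine, this restriction lifts to a nonzero section
$$g\in H^0(X',\pi^*A-E)=H^0(X,\mathcal I_S(A)).$$
By the rank condition, $g|_F$ is a $K$-multiple of $1_A$. But $g$ vanishes on $S$, and $S\not\subset\operatorname{Supp}A$. So $g|_F=0$. Every component of $X$ dominates $Y$, and therefore $g=0$. This is a contradiction. ∎

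*Proof of Theorem B(1).* Enlarge $K$ so that the effective model of $(S,B_S)$, and the birational map to it, are defined over $K$. Spread this model out to a normal projective variety over $Y$.

Formula (2.2), applied to $\theta_S$, makes it an lc-trivial fibration whose boundary is effective over the generic point. Its moduli part $\mathbf M(\theta_S)$ is b-semi-ample by [BFMT, Theorem 1.5]. By Proposition 6.1, this moduli part is $\mathbf M$. ∎

### 6.2. The Hodge structure on a minimal stratum

We do not assume that the rank condition passes to strata. The next lemma provides a Hodge-theoretic substitute.

In this subsection, $(F,B)$ denotes a general closed fibre, of dimension $d$, and $A=\lceil-B^{<1}\rceil$. On $F\setminus\operatorname{Supp}\{B\}$, the $b$-th roots of $\theta$ in the line bundle $\omega_F(B)$ form an étale $\mu_b$-cover. The tautological root $\sigma$ is an eigenform for a faithful character $\chi$.

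For a stratum $T$, let $T^\circ$ be the complement in $T$ of $\operatorname{Supp}\{B\}$ and of all smaller strata. Let $\widetilde T^\circ$ be its preimage in the cover. The iterated residue $\sigma_T$ is a regular top form on $\widetilde T^\circ$, nonzero on each component.

Let $S$ be a minimal stratum, of dimension $c$. Let $\widetilde S$ be an equivariant smooth projective compactification of $\widetilde S^\circ$. Since $(S,B_S)$ is sub-klt, $\sigma_S$ is holomorphic on $\widetilde S$.

**Lemma 6.2.** *There is a $\mu_b$-stable Hodge substructure $\mathbb W\subset H^c(\widetilde S,\mathbb Q)$ with $\mathbb W_\chi^{c,0}=\mathbb C\sigma_S$. As the fibre varies, these substructures form a subvariation over a dense open subset of $Y$.*

*Proof.* Let $F_i$ be the components of $F$, and put $Z=\coprod\widetilde F_i^\circ$. By [De, 3.2.13–3.2.14], $\operatorname{Fil}^dH^d(Z)$ is the space of regular top forms on $Z$ with logarithmic poles at infinity.

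A rational $\chi$-eigenform on $Z$ is a tuple $(g_i\sigma)$ with $g_i\in\mathbb C(F_i)$. By the ramification formula, it is logarithmic exactly when, for every prime divisor $Q\subset F_i$,
$$\operatorname{ord}_Qg_i-\operatorname{mult}_QB_{F_i}\ \ge\ \begin{cases}0&\text{if }Q\text{ meets }F_i^\circ,\\-1&\text{otherwise.}\end{cases}$$
In the first case $\operatorname{mult}_QB_{F_i}$ is an integer $\le0$. In the second it is either $1$ or not an integer. So these inequalities say exactly that $g_i\in H^0(F_i,A|_{F_i})$.

For each component $T$ of an intersection $F_i\cap F_k$ with $i\ne k$, consider the sum of the residue maps from the two branches,
$$R_T\colon H^d(Z,\mathbb Q)\to H^{d-1}(\widetilde T^\circ,\mathbb Q)(-1).$$
This is a $\mu_b$-equivariant morphism of mixed Hodge structures. The two residues of $\sigma$ along $\widetilde T^\circ$ are opposite. Thus $R_T$ sends $(g_i\sigma)$ to $\pm(g_i-g_k)|_T\,\sigma_T$.

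Put $\mathbb K=\bigcap_T\ker R_T$. Logarithmic forms inject into cohomology, so $(g_i\sigma)$ lies in $\mathbb K_{\mathbb C}$ exactly when the $g_i$ agree along every $T$. Since $F$ satisfies Serre's condition $S_2$, such a tuple is a section of $\mathcal O_F(A)$. The rank condition now gives
$$\operatorname{Fil}^d\mathbb K_\chi=H^0(F,A)\,\sigma=\mathbb C\sigma.$$

Choose a chain of strata from a component of $F$ down to $S$, each of codimension one in the previous one. The iterated residue along this chain is a morphism
$$\mathbb K(d-c)\to H^c(\widetilde S^\circ,\mathbb Q).$$
By strictness, its image $\mathbb I$ satisfies $\operatorname{Fil}^c\mathbb I_\chi=\mathbb C\sigma_S$.

Let $\mathbb W$ be the preimage of $\mathbb I$ in $H^c(\widetilde S,\mathbb Q)$. Restriction to $\widetilde S^\circ$ is injective on $H^{c,0}$, so $\mathbb W_\chi^{c,0}=\mathbb C\sigma_S$.

All the maps used are topological. They are therefore maps of local systems over a dense open subset of $Y$. ∎

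*Proof of Theorem B(2) and (3).* We may replace $S$ by a minimal stratum contained in it. Let $c=\dim S$. If $c=0$, then $\theta_S\in K^*$ and $\mathbf M(\theta_S)\sim_{\mathbb Q}0$. So assume that $c\ge1$.

Take $\mathbb W$ from Lemma 6.2. Replace it by its rational summand on which $\mu_b$ acts through faithful characters. After a generically finite base change, it is defined on the complement of an snc divisor and has unipotent local monodromy.

Let $L$ be the Hodge line of $\mathbb W_\chi$. Since $\sigma_S^b=\pm\theta_S$, Proposition 6.1 and Lemma 2.1 give
$$\mathbf M=\mathbf M(\theta_S)\sim\overline L.$$
By (H4), it remains to show that the Griffiths bundle of $\mathbb W$ is a positive multiple of $L$, up to torsion. By (H3), the determinants of $\overline{\mathbb W}$ and $\overline{\mathbb W}_\chi$ are torsion. There are three cases.

- If $c=1$ and $b\le2$, then $\mathbb W_{\mathbb C}=\mathbb W_\chi$ and $\operatorname{Fil}^1=L$.
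- If $c=1$ and $b\in\{3,4,6\}$, then $\mathbb W_{\mathbb C}=\mathbb W_\chi\oplus\mathbb W_{\bar\chi}$. The polarization gives $\operatorname{Fil}^1\overline{\mathbb W}_{\bar\chi}\cong(\overline{\mathbb W}_\chi/L)^\vee$. Hence $\det\operatorname{Fil}^1\sim_{\mathbb Q}2L$.
- If $c=2$ and $b\le2$, then $\operatorname{Fil}^2=L$ and $\overline{\mathbb W}/\operatorname{Fil}^1\cong L^\vee$. Hence $\det\operatorname{Fil}^2+\det\operatorname{Fil}^1\sim_{\mathbb Q}2L$.

In each case $L$ is semi-ample. ∎

Applying Theorem B(2) and (3) to a component of the generic fibre gives the positive assertions of Theorem A. Together with Section 4, this completes the proof of Theorem A. ∎
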